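\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\Do}{\mathsf D_{\rm o}}
\newcommand{\Po}{\Pi_{\rm o}}
\newcommand{\e}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[The large Davenport constant]{On the order of magnitude \\ of the large Davenport constant}
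\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{product-one sequences, Davenport constant, Cayley graphs, classical groups}
\subjclass[2020]{20D60, 11B75, 20M13, 20G40}

\begin{abstract}
Let $G$ be a finite group and let $\e(G)$ be the largest order of its elements. The large Davenport constant $\mathsf D(G)$ is the largest length of an atom in the monoid of product-one sequences over $G$, and it is at least $\e(G)$. We prove that for every $\eps>0$ there is a constant $C$ such that $\mathsf D(G)\le \e(G)^C|G|^{\eps}$ for all finite groups $G$. Thus $\mathsf D(G)$ grows like a positive power of $|G|$ if and only if $\e(G)$ does. In particular, $\mathsf D(G)=|G|^{o(1)}$ for symmetric groups and for classical groups of growing dimension. The same bound holds for the ordered Davenport constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $G$ be a finite group. A finite multiset of elements of $G$ is called a sequence over $G$, and it is a product-one sequence if some ordering of its terms multiplies to the identity. These sequences form a finitely generated commutative monoid $\mathcal B(G)$. The largest length of an atom of $\mathcal B(G)$ is the large Davenport constant $\mathsf D(G)$, and the largest length of a sequence without a nonempty product-one subsequence is the small Davenport constant $\mathsf d(G)$. Writing $\e(G)$ for the largest order of an element, we have
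\begin{equation}\label{chain}
\e(G)\le \mathsf d(G)+1\le \mathsf D(G)\le |G|\,.
\end{equation}
It is the large constant which controls the arithmetic of $\mathcal B(G)$ (see \cite[Section 5]{Oh20}).

For abelian groups the first inequality is not far from the truth: van Emde Boas and Kruyswijk proved that $\mathsf D(G)\le \e(G)\big(1+\log(|G|/\e(G))\big)$ (\cite{EK69}). Much less is known in the non-abelian case. The large Davenport constant has been determined for groups with a cyclic subgroup of index two (\cite{GG13}), for groups of order $pq$ (\cite{Gr13}), and for small groups (\cite{CDS18, An}). Recent work gives its asymptotics for certain products $K\times C_2^r$ with $K$ fixed (\cite{Liu26}). The general upper bounds are due to Grynkiewicz (\cite{Gr13}). Among them are $\mathsf D(G)\le \mathsf d(G)+2|G'|-1$, the bound $\mathsf D(G)\le (G:H)\mathsf D(H)$ for subgroups $H$, and $\mathsf D(G)\le 2|G|/p$ for non-cyclic $G$, where $p$ is the least prime divisor of $|G|$. For the symmetric group $S_n$ they give only $(n!)^{1-o(1)}$.

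This leaves open a basic problem: for which groups is $\mathsf D(G)$ as large as a fixed power of $|G|$? A large cyclic subgroup is sufficient, and the question is whether it is necessary. We do not know of a printed conjecture to this effect, but the neighbouring questions have been studied. Breuillard and Tointon described the groups having a Cayley graph of diameter at least $|G|^{\eps}$ (\cite{BT16}), and such diameters are lower bounds for $\mathsf D(G)$ (\cite{An}). Heged\H us, Mar\'oti, and Pyber described the groups whose Noether number is proportional to $|G|$ (\cite{HMP19}). In the present paper we solve the problem for $\mathsf D(G)$. We show that for every $\eps>0$ there is a constant $C$ with
\[
\mathsf D(G)\le \e(G)^C|G|^{\eps}\qquad\text{for all finite groups } G\,.
\]

To split an atom it does not suffice to find a product-one subsequence, since the remaining terms have to be product-one as well. We handle this by passing to ordered sequences over $G\times G$. A later step has a parallel in Oh's study of the class semigroup of $\mathcal B(G)$. There, a sequence with idempotent class has a subgroup as its set of products, and a sequence whose products fill a coset of $G'$ absorbs all further terms (\cite[Lemma 3.7 and Theorem 3.8]{Oh20}). So a set of products which has stopped growing is a coset, and the freedom inside this coset can correct errors made elsewhere. We prove a quantitative analogue of this principle for ordered subproducts, in which $G'$ is replaced by the subgroup generated by a block of consecutive terms.

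In Section \ref{sec2} we reduce the problem to the ordered Davenport constant and treat solvable groups. Section \ref{sec3} contains the result on cosets (Proposition \ref{coset}). In Section \ref{sec4} we study subgroups of small index in classical groups. In Section \ref{sec5} we show that the best possible exponent of $|G|$ is zero (Theorem \ref{main}) and draw some consequences. The proof uses the classification of finite simple groups and the theorem of Breuillard and Tointon, and it gives no value for $C$.

\bigskip
\centerline{\it From now on, all groups are finite and are written multiplicatively.}

\section{Preliminaries}\label{sec2}

For integers $a,b$ we put $[a,b]=\{x\in\mathbb Z\mid a\le x\le b\}$, and $\log$ is the natural logarithm. Let $G$ be a group. Its commutator subgroup is denoted by $G'$. A {\it section} of $G$ is a quotient $X$ of a subgroup of $G$, and it satisfies $\e(X)\le \e(G)$. We call $G$ {\it semisimple} if it is a direct product of non-abelian simple groups.

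\smallskip
\noindent
{\bf Sequences and tuples.} As in \cite{Oh20}, sequences are written in the form $g_1\bdot\ldots\bdot g_\ell$, and the order of their terms is disregarded. An {\it atom} is a nonempty product-one sequence which cannot be partitioned into two nonempty product-one sequences.

When the order matters we speak of a {\it tuple} $T=(g_1,\ldots,g_\ell)$. A {\it block} of $T$ is a tuple of consecutive terms, and the {\it group of a block} is the subgroup generated by its terms. We denote by
\[
\Po(T)=\{g_{i_1}\cdots g_{i_s}\mid s\ge1,\ 1\le i_1<\ldots<i_s\le \ell\}
\]
the set of {\it subproducts} of $T$, and we call $T$ {\it free} if $1\notin\Po(T)$. Deleting terms of a free tuple leaves a free tuple. The {\it ordered Davenport constant} $\Do(G)$ is the least $\ell$ such that no tuple of length $\ell$ over $G$ is free.

\begin{lemma}\label{basic}
Let $G$ be a group.
\begin{enumerate}
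\item If $H$ is a subgroup, then every tuple of length $(G:H)$ has a block with product in $H$, and $\Do(H)\le\Do(G)\le (G:H)\Do(H)$. In particular, $\Do(G)\le|G|$.
\item If $K$ is a normal subgroup, then $\Do(G/K)\le\Do(G)\le\Do(K)\Do(G/K)$.
\item No element of $G$ is a subproduct of $\e(G)$ pairwise disjoint blocks of a free tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Two of the $(G:H)+1$ initial products lie in the same left coset of $H$, which gives the block. A tuple of length $(G:H)\Do(H)$ therefore has $\Do(H)$ disjoint blocks with products in $H$, and these products have a subproduct equal to $1$. The lower bound is clear.

2. Argue in the same way with blocks of length $\Do(G/K)$, each of which has a subproduct in $K$. For the lower bound, lift a free tuple from $G/K$ to $G$.

3. If $y$ were such an element, then $y^{\ord(y)}=1$ would be a subproduct.
\end{proof}

The next proposition takes care of the complementary subsequence.

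\begin{proposition}\label{square}
We have $\mathsf D(G)\le\Do(G\times G)$.
\end{proposition}

\begin{proof}
Let $g_1\cdots g_\ell=1$ with $\ell>\Do(G\times G)$. Put $c_i=g_1\cdots g_{i-1}$ and $h_i=c_ic_{i+1}^{-1}$, so that $c_1=c_{\ell+1}=1$. There are $i_1<\ldots<i_s$ in $[1,\ell-1]$, with $s\ge 1$, such that $(g_{i_1},h_{i_1})\cdots(g_{i_s},h_{i_s})=(1,1)$. The terms $g_i$ with $i\notin\{i_1,\ldots,i_s\}$ include $g_\ell$, and their product in the given order is
\[
(c_1^{-1}c_{i_1})(c_{i_1+1}^{-1}c_{i_2})\cdots(c_{i_s+1}^{-1}c_{\ell+1})=h_{i_1}\cdots h_{i_s}=1\,.
\]
Since also $g_{i_1}\cdots g_{i_s}=1$, the sequence $g_1\bdot\ldots\bdot g_\ell$ is not an atom.
\end{proof}

\begin{definition}
A number $\eps>0$ is {\it admissible} for a class of groups if there is a constant $C$ such that $\Do(G)\le \e(G)^C|G|^{\eps}$ for all $G$ in the class.
\end{definition}

Since $\e(G)\ge2$ for nontrivial $G$, a constant factor on the right hand side can always be absorbed by enlarging $C$.

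\smallskip
\noindent
{\bf Solvable groups.} The use of the group algebra in the next proof goes back to Olson \cite{Ol69} and, for non-abelian groups, to Dimitrov \cite{Di04}.

\begin{proposition}\label{solvable}~
\begin{enumerate}
\item If $|G|=p^a>1$ for a prime $p$, then $\Do(G)\le a^2\e(G)$.
\item Every $\eps>0$ is admissible for the class of solvable groups.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $t$ be the nilpotency index of the augmentation ideal of $\mathbb F_p[G]$. Then $(1-g_1)\cdots(1-g_t)=0$ for all $g_1,\ldots,g_t\in G$. Looking at the coefficient of $1$, we see that $\Do(G)\le t$. By the theorems of Jennings and Lazard (\cite[Chapter 11]{Pa77}),
\[
t=1+(p-1)\sum_{i\ge1} i\,d_i\,,\quad\text{where}\quad p^{d_i}=(M_i:M_{i+1})\quad\text{and}\quad M_i=\prod_{jp^k\ge i}\gamma_j(G)^{p^k},
\]
and $\gamma_j(G)$ denotes the lower central series. Now $\sum d_i=a$, and $M_i$ is trivial for $i>a\e(G)/p$. Hence $t\le 1+(p-1)a^2\e(G)/p\le a^2\e(G)$.

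2. Let $G$ be nilpotent of order $\prod p^{a_p}$. Then $\e(G)$ is the product of the exponents of the Sylow subgroups, so 1.\ and Lemma \ref{basic}.2 give $\Do(G)\le \e(G)\prod a_p^2$. Since $\prod a_p$ is at most the number of divisors of $|G|$, every $\eps>0$ is admissible for nilpotent groups, say with constant $C$.

Now let $G$ be solvable, with ascending Fitting series $F_1\subset F_2\subset\ldots$. The theorems of Gasch\"utz and of P\'alfy and Wolf give $(G:F_1)\le|F_1|^{9/4}$ (\cite[Sections 1 and 3]{MW93}), and so $(G:F_1)\le|G|^{9/13}$. By iteration, $(G:F_k)\le|G|^{(9/13)^k}$. Choose $k$ with $(9/13)^k\le\eps$. Then Lemma \ref{basic} yields $\Do(G)\le (G:F_k)\Do(F_k)\le \e(G)^{kC}|G|^{2\eps}$.
\end{proof}

\section{Cosets in sets of subproducts}\label{sec3}

Let $\diam(G)$ be the least positive integer $d$ such that, for every subset $S\subset G$, each element of $\langle S\rangle$ is a product of at most $d$ elements of $S\cup S^{-1}$.

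\begin{lemma}\label{diameter}
For every $\eps>0$ there is a constant $C$ such that $\diam(G)\le \e(G)^C|G|^{\eps}$ for all groups $G$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{BT16} there is a constant $c=c(\eps)\ge4$ with the following property. Let a group $H$ have diameter $\gamma\ge\max\{c,|H|^{\eps}\}$ with respect to a symmetric generating set $S$ containing $1$. Then $H$ has a normal subgroup $K\subset S^{\lfloor\sqrt\gamma\rfloor}$ such that $H/K$ has a nilpotent subgroup whose index, class, and number of generators are at most $c$.

In this situation $|H/K|\ge\gamma-\sqrt\gamma\ge\gamma/2$. The $i$th lower central factor of the nilpotent subgroup is generated by at most $c^i$ elements, so $|H/K|\le c\,\e(H)^{c^{c+1}}$. Applying this to the subgroups $H$ of $G$ gives the assertion.
\end{proof}

The following proposition is the quantitative counterpart of \cite[Lemma 3.7]{Oh20} announced in the introduction. The averaging step in its proof is the local expansion argument of Babai and Szegedy \cite{BS92}.

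\begin{proposition}\label{coset}
Let $T$ be a tuple over $G$ whose terms generate the subgroup $H$. Suppose that $T$ is cut into nonempty blocks $T_0,T_1,\ldots,T_r$, where $r>16\diam(G)\log|G|$ and $r \ge 1$. Then there are $w\in H$ and a subgroup $P$, conjugate in $H$ to the group of one of these blocks, such that $wP\subset\Po(T)$.
\end{proposition}

\begin{proof}
Put $d=\diam(G)$. Let $g_0$ be a term of $T_0$, and define
\[
X_0=\{g_0\},\quad X_i=X_{i-1}\big(\Po(T_i)\cup\{1\}\big),\quad Y_{r+1}=\{1\},\quad Y_i=\big(\Po(T_i)\cup\{1\}\big)Y_{i+1}
\]
for $i\in[1,r]$. Since $\log(1+\frac1{4d})\ge\frac1{8d}$, at most $8d\log|G|$ indices $i$ satisfy $|X_i|>(1+\frac1{4d})|X_{i-1}|$, and at most as many satisfy $|Y_i|>(1+\frac1{4d})|Y_{i+1}|$. Fix an index $i$ satisfying neither inequality. Put $X=X_{i-1}$ and $Y=Y_{i+1}$, and let $P_i$ be the group of $T_i$. Note that $XY\subset\Po(T)$.

For every term $g$ of $T_i$ we have $X\cup Xg\subset X_i$, and hence
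\[
|Xg^{-1}\setminus X|=|Xg\setminus X|\le |X|/(4d)\,.
\]
It follows that $|Xu\setminus X|\le|X|/4$ for all $u\in P_i$. Therefore
\[
\frac34|X|\le\frac1{|P_i|}\sum_{u\in P_i}|X\cap Xu|=\sum_{x\in X}\frac{|X\cap xP_i|}{|P_i|}\,,
\]
and so $|X\cap xP_i|\ge\frac34|P_i|$ for some $x\in X$. By symmetry, $|Y\cap P_iy|\ge\frac34|P_i|$ for some $y\in Y$. Two subsets of $P_i$, each containing more than half of its elements, have product $P_i$. Thus $XY\supset xP_iy$, and we take $w=xy$ and $P=y^{-1}P_iy$.
\end{proof}

\section{Subgroups of small index in classical groups}\label{sec4}

Let $F$ be a field with $q$ elements and let $V$ be an $F$-vector space of dimension $n$. By a {\it classical group} on $V$ we mean either $\GL(V)$ (the {\it linear case}) or the full isometry group of one of the following (the {\it isometric case}):
\begin{itemize}
\item a nondegenerate Hermitian form,
\item a nondegenerate alternating form, where $q$ is odd,
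\item a quadratic form with nondegenerate polar form.
\end{itemize}
Throughout this section $G$ is such a group, and the constants implied by $O(\cdot)$ are absolute. We have $|G|=q^{\kappa n^2+O(n)}$, where $\kappa=1$ in the linear case and $\kappa=1/2$ otherwise. For $s\ge 0$ let $B_s$ be the set of all $g\in G$ such that $g-1$ has rank at most $s$. Then
\begin{equation}\label{ball}
B_sB_t\subset B_{s+t}\qquad\text{and}\qquad |B_s|\le q^{2sn}.
\end{equation}

A {\it pair} $(U,W)$ consists of two subspaces of $V$, where in the isometric case we require $W=U^{\perp}$. It defines the subgroup
\[
G(U,W)=\{g\in G\mid (g-1)U=0\ \text{ and }\ (g-1)V\subset W\}\,.
\]
In the isometric case the first of these two conditions implies the second. Our goal is to show that a subgroup of small index essentially contains a group $G(U,W)$ for a pair which it leaves invariant. For special linear groups, a related statement on product sets is proved in \cite{EKL}. We need four known facts, in which all dimensions of natural modules are assumed to be sufficiently large.

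\begin{itemize}
\item[{\bf C1.}] The stabilizer in $G$ of a subspace of dimension or codimension $d\le n/2$ has index at least $q^{dn/4-O(n)}$. This follows from Witt's theorem and the order formulas (\cite[Chapters 2 and 4]{KL90}).

\item[{\bf C2.}] Let $I$ be a classical group on a space $M$, or let $I=\Sp(M)$ with $q$ even. Let $X\subset I$ be an irreducible subgroup with $|X|\ge|I|^{9/10}$. Then $X$ contains $Y=I'$, except that for $I=\Sp(M)$ with $q$ even, $X$ may instead preserve a quadratic form and contain the commutator subgroup $Y$ of its orthogonal group. This follows from the theorems of Aschbacher \cite{As84} and Liebeck \cite{Li85}: apart from the orthogonal subgroups just mentioned, the irreducible geometric subgroups have order at most $|I|^{1/2+o(1)}$, and the remaining almost simple subgroups have order $|I|^{o(1)}$ (see also \cite[Chapters 3--5]{KL90}).

\item[{\bf C3.}] The group $Y$ in {\bf C2} is quasisimple, and it spans $\End_F(M)$ additively. If $Y=\SL(M)$, then $M$ and its dual are not isomorphic as $Y$-modules over the prime field. We have $H^1(Y,M)=0$, unless $Y=\Sp(M)$ and $q$ is even, in which case $\dim_F H^1(Y,M)=1$ (\cite{JP76, Po71}).

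\item[{\bf C4.}] Let $(U,W)$ be a pair, $R=U\cap W$, and $M=W/R$. If $G$ is orthogonal, suppose that $R$ is totally singular. Then $G(U,W)=Q\rtimes I$, where $Q$ is the kernel of the action on $M$, and $I$ is a classical group of the same type as $G$ on a complement of $R$ in $W$, acting trivially on a complementary subspace of $V$. We have $I=(I\cap B_2)I'$. The subgroup
\[
Q_0=\{g\in Q\mid (g-1)W=0\ \text{ and }\ (g-1)V\subset R\}
\]
is central in $Q$ and equals $Q'$. This is the Levi decomposition of a parabolic subgroup of the classical group on a complement of $U_0$, where $U=R\oplus U_0$ (\cite[Section 4.1]{KL90}).
\end{itemize}

\begin{lemma}\label{witt}
Let $(U,W)$ and $(U_1,W_1)$ be pairs with $U\subset U_1$ and $W_1\subset W$, and put $j=\dim U_1/U+\dim W/W_1$. Then $G(U,W)\subset B_{2j}\,G(U_1,W_1)$.
\end{lemma}

\begin{proof}
Let $g\in G(U,W)$. We have to find $b\in B_{2j}$ with $g^{-1}b\in G(U_1,W_1)$.

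\smallskip
\noindent
CASE 1. The isometric case.

Here $\dim U_1/U=j/2$, so $D=(g-1)U_1$ has dimension at most $j/2$. Write $U_1+D=U\oplus K$, where $\dim K\le j$. Choose a complement $Z_0\supset U$ of $K$ in $V$, and put $Z=Z_0\cap D^{\perp}$. Then $\codim Z\le 2j$ and $Z\cap(U_1+D)\subset U$. The latter inclusion shows that $u+z\mapsto gu+z$ is a well-defined injective map on $U_1+Z$, and it preserves the form because $Z\subset D^\perp$. By Witt's theorem it extends to some $b\in G$. Then $b\in B_{2j}$, and $g^{-1}b$ fixes $U_1$ pointwise.

\smallskip
\noindent
CASE 2. The linear case.

Note that $gW_1\subset W$. Choose $\sigma,\tau\in\End(V)$, of ranks $\dim U_1/U$ and $\dim W/W_1$, such that $(1-\sigma)U_1\subset U$ and $(1-\tau)W\subset gW_1$. Put
\[
b_0=g-(1-\tau)(g-1)(1-\sigma)=1+\tau(g-1)+(1-\tau)(g-1)\sigma\,.
\]
Then $b_0-1$ has rank at most $j$, the map $b_0-g$ vanishes on $U_1$, and its image lies in $gW_1$. Consequently $K=\ker b_0$ has dimension at most $j$, $K\cap U_1=0$, and $b_0V+gW_1=V$. Let $b_1\in\End(V)$ vanish on a complement of $K$ containing $U_1$, and map $K$ isomorphically onto a subspace of $gW_1$ complementary to $b_0V$. Then $b=b_0+b_1$ is invertible and lies in $B_{2j}$. Moreover, $b-g$ vanishes on $U_1$ and has image in $gW_1$, as required.
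\end{proof}

\begin{proposition}\label{index}
Let $0<\eta\le1/1000$, let $n$ be sufficiently large in terms of $\eta$, and put $k=5\eta n$. Let $H\subset G$ be a subgroup of index at most $q^{\eta n^2}$.
\begin{enumerate}
\item There is a largest $H$-invariant subspace $U=U(H)$ of dimension less than $n/2$, and a smallest $H$-invariant subspace $W=W(H)$ of dimension greater than $n/2$. They form a pair, $\dim U\le k$, $\codim W\le k$, and $H\cap G(U,W)$ is a normal subgroup of $H$ of index at most $q^{2k^2}$.
\item $G(U,W)\subset B_6H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything up to the end of CASE 1 below is proved under the weaker assumption $\eta\le1/500$.

\smallskip
1. By {\bf C1}, every $H$-invariant subspace has dimension or codimension at most $4\eta n+O(1)\le k$. Since $2k<n/2$, the subspaces of the first kind are closed under sums, and those of the second kind are closed under intersections. This gives $U$ and $W$. In the isometric case, taking orthogonal complements exchanges the two kinds, so $W=U^\perp$. Finally, $H\cap G(U,W)$ is the kernel of $H\to\GL(U)\times\GL(V/W)$.

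\smallskip
2. Put $L=H\cap G(U,W)$, $R=U\cap W$, and $M=W/R\cong(U+W)/U$. By the choice of $U$ and $W$, the $H$-module $M$ is irreducible, and $\dim M\ge n-2k$. The group $H^M$ induced on $M$ lies in a classical group $I$ of the same type as $G$. The only exception occurs if $G$ is orthogonal, $q$ is even, and $R$ is not totally singular, and then we take $I=\Sp(M)$. The kernel of $H\to H^M$ lies in $B_{2k}$, so \eqref{ball} gives
\[
|H^M|\ge q^{(\kappa-21\eta)n^2-O(n)}\ge|I|^{9/10}.
\]
Thus $H^M$ has a normal subgroup $Y$ as in {\bf C2}. Since $Y$ is quasisimple and $(H:L)\le q^{2k^2}<|Y/\mathsf Z(Y)|$, the group $L^M$ induced by $L$ contains $Y$.

Let $Q$ be the kernel of $G(U,W)$ on $M$, and put $Q_H=Q\cap H$. Consider the homomorphism
\[
\beta\colon Q\to\Hom\big(V/(U+W),M\big),\qquad \beta(g)(v)=gv-v+R\,.
\]
For $l\in L$ we have $\beta(lgl^{-1})=l\circ\beta(g)$. By {\bf C3}, $\beta(Q_H)$ is therefore a left $\End_F(M)$-submodule. Hence $\beta(Q_H)=\Hom(V/A,M)$ for a subspace $A\supset U+W$. We claim that
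\begin{equation}\label{cohom}
\dim A/(U+W)\le\dim H^1(Y,M)\,.
\end{equation}
The group $Q_H$ acts trivially on $A/U$. So $A/U$ is a module for $L^M=L/Q_H$, with submodule $M$ and trivial quotient $A/(U+W)$. The preimage in $V$ of the fixed space of $L$ on $V/U$ is $H$-invariant, and it meets $U+W$ in $U$. It thus has dimension at most $2k$, and so it equals $U$. Hence $A/U$ has no nonzero fixed vector, and the connecting map $A/(U+W)\to H^1(L^M,M)$ is injective. Since $Y$ is normal in $L^M$ and fixes no nonzero vector of $M$, restriction to $H^1(Y,M)$ is injective as well. This proves \eqref{cohom}.

\smallskip
\noindent
CASE 1. $H^1(Y,M)=0$. We show that $G(U,W)\subset B_2H$.

By \eqref{cohom} we have $A=U+W$. First suppose that $G$ is orthogonal and $q$ is even, and let $R_0$ be the subspace of singular vectors of $R$. For $g\in Q$ and $w\in W$, the vector $gw-w\in R$ is orthogonal to $w$. Since $g$ preserves the quadratic form, this vector is singular. Thus $(g-1)W\subset R_0$ for all $g\in Q$. Passing to adjoints, we get $(g-1)R_0^{\perp}\subset W^\perp\cap W=R$. Therefore $R_0^\perp\subset A=R^\perp$, that is, $R_0=R$. So {\bf C4} applies for every $G$, and $Y=I'$.

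In the isometric case the kernel of $\beta$ is $Q_0$, and since $\beta(Q_H)=\Hom(V/(U+W),M)$, we get $Q=Q_HQ_0$. In the linear case, the argument above applied to the dual of $V$ shows that
\[
\beta^*\colon Q\to\Hom(M,R),\qquad \beta^*(g)(w)=gw-w\,,
\]
is also surjective on $Q_H$. The targets of $\beta$ and $\beta^*$ are direct sums of copies of $M$ and of its dual, respectively. By {\bf C3}, $(\beta,\beta^*)$ is surjective on $Q_H$. Its kernel is $Q_0$, so again $Q=Q_HQ_0$.

Since $Q_0$ is central in $Q$, it follows that $Q_H\supset Q_H'=Q'=Q_0$, and hence $Q_H=Q$. Together with $L^M\supset Y$ this gives $H\supset QI'$. Now {\bf C4} yields $G(U,W)\subset B_2H$.

\smallskip
\noindent
CASE 2. $H^1(Y,M)\ne0$.

Then $G$ is orthogonal, $q$ is even, $H^M=\Sp(M)$, and $\dim A/(U+W)\le1$. Let $H_1\subset H$ be the preimage of an orthogonal subgroup $\mathrm O^+(M)\subset\Sp(M)$. Since $(H:H_1)\le q^n$, the index of $H_1$ in $G$ is at most $q^{2\eta n^2}$. Put $U_1=U(H_1)\supset U$. The $H_1$-module $M$ is irreducible, so it is the large composition factor for $H_1$ too, and $H_1$ falls under CASE 1, with $2\eta$ in place of $\eta$. Thus $G(U_1,U_1^\perp)\subset B_2H$.

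Irreducibility also gives $U_1\cap(U+W)=U$. As $Q_H\subset H_1$, we have $(g-1)U_1\subset U_1\cap W= R$ for all $g\in Q_H$, and so $U_1\subset A$. Hence $\dim U_1/U\le1$, and Lemma \ref{witt} gives $G(U,W)\subset B_4\,G(U_1,U_1^\perp)\subset B_6H$.
\end{proof}

\section{Upper bounds for the Davenport constants}\label{sec5}

Let $\theta\in[0,1]$ be the infimum of the numbers which are admissible for the class of all groups. The goal of this section is to show that $\theta=0$.

\bigskip
\centerline{\it Up to the end of the proof of Theorem \ref{main}, we assume to the contrary that $\theta>0$.}

\begin{definition}
A family $(G_\nu)_{\nu\ge1}$ of groups is {\it critical} if, as $\nu\to\infty$,
\[
|G_\nu|\to\infty,\qquad \e(G_\nu)=|G_\nu|^{o(1)},\qquad\text{and}\qquad \Do(G_\nu)\ge|G_\nu|^{\theta-o(1)}.
\]
\end{definition}

When a critical family is given, we drop the index, write $N=|G|$, and take $\nu$ to be large. Every infinite subfamily is critical as well. The definition of $\theta$, Proposition \ref{solvable}, and Lemma \ref{diameter} give, uniformly for all sections $X$ of $G$,
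\begin{equation}\label{est}
\Do(X)\le|X|^{\theta}N^{o(1)},\qquad \Do(X)=N^{o(1)}\ \text{ if $X$ is abelian},\qquad \diam(G)=N^{o(1)}.
\end{equation}
In particular, the number $r+1$ of blocks needed in Proposition \ref{coset} is $N^{o(1)}$. We fix such an $r$ and call a run of $r+1$ successive blocks a {\it batch}.

\begin{lemma}\label{inherit}
Let $G$ run through a critical family.
\begin{enumerate}
\item Subgroups $H\subset G$ of index $N^{o(1)}$ form a critical family.
\item If $c>0$ is fixed, then normal subgroups $K\subset G$ with $|K|\ge N^c$ form a critical family.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{basic} and \eqref{est}, we have $\Do(H)\ge\Do(G)/(G:H)\ge N^{\theta-o(1)}$ and $\Do(K)\ge\Do(G)/\Do(G/K)\ge|K|^\theta N^{-o(1)}$. The other two conditions are clear.
\end{proof}

The commutator step in the next proof is an approximate version of Ribet's lemma on subgroups of products (\cite{Ri76}).

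\begin{proposition}\label{three}
There is no critical family of groups $G=K_1\times K_2\times K_3$ with $|K_i|=N^{1/3+o(1)}$ for each $i\in[1,3]$.
\end{proposition}

\begin{proof}
Assume that there is one, and put $\delta=\theta^2/10$. Take a free tuple of length $\Do(G)-1$ and cut it into blocks of length $\lceil N^{\theta(2/3-\delta/2)}\rceil$, discarding a remainder. This gives at least $N^{\theta/3+\theta\delta/2-o(1)}$ blocks. Call a block {\it good} if, for each $i\in[1,3]$, the image of its group in $G/K_i$ has index at most $N^\delta$.

If a block violates this condition for $i$, then the image has order at most $N^{2/3-\delta+o(1)}$. By \eqref{est}, the block then has a subproduct in $K_i$. Since the tuple is free, this happens for fewer than $\Do(K_i)\le N^{\theta/3+o(1)}$ blocks. So at least $N^{\theta/3}$ blocks are good, and we delete all others.

Let $P$ be the group of a good block. The subgroups
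\[
\{a\in K_1\mid (a,b,1)\in P\text{ for some }b\}\quad\text{and}\quad\{a\in K_1\mid (a,1,c)\in P\text{ for some }c\}
\]
have index at most $N^\delta$ in $K_1$, so their intersection $J$ has index at most $N^{2\delta}$. The commutator of $(a,b,1)$ and $(a',1,c)$ is $([a,a'],1,1)$, whence $J'\subset P\cap K_1$. By Lemma \ref{inherit}.2, Lemma \ref{basic}, and \eqref{est},
\[
N^{\theta/3-o(1)}\le\Do(K_1)\le N^{2\delta}\,\Do(J/J')\,\Do(J')\le N^{2\delta+o(1)}|J'|^{\theta}.
\]
Thus $|J'|\ge N^{1/3-2\delta/\theta-o(1)}$. Since the image of $P$ in $G/K_1$ has order at least $N^{2/3-\delta-o(1)}$, we obtain
\[
|P|\ge N^{1-\delta-2\delta/\theta-o(1)}\ge N^{1-3\theta/10-o(1)}.
\]

The good blocks form at least $N^{\theta/3-o(1)}$ disjoint batches. By Proposition \ref{coset}, each batch has at least $N^{1-3\theta/10-o(1)}$ distinct subproducts. Hence some element of $G$ is a subproduct of at least $N^{\theta/30-o(1)}>\e(G)$ batches, a contradiction to Lemma \ref{basic}.3.
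\end{proof}

\begin{proposition}\label{classical}
There is no critical family of classical groups, in the sense of Section \ref{sec4}, whose dimensions $n$ tend to infinity.
\end{proposition}

\begin{proof}
Assume that there is one. Note that $q^{(1/2-o(1))n^2}\le N\le q^{n^2}$. We set
\[
\eta=\frac{\theta^2}{10^6},\quad \ell=\big\lceil N^{\theta(1-\eta/2)}\big\rceil,\quad \mu=\big\lceil N^{102\eta^2}\big\rceil,\quad h=\Big\lfloor\frac{\theta}{500\eta}\Big\rfloor,\quad j=\frac{10\eta n}{h}\,,
\]
so that $\mu^h\le N^{\theta\eta/4}$ and $j\le10^4\eta^2n/\theta$. Let $T$ be a free tuple of length $\Do(G)-1$.

If $H$ is the group of a block of $T$ of length at least $\ell$, then $\Do(H)>\ell$. So \eqref{est} gives $(G:H)\le N^{\eta/2+o(1)}\le q^{\eta n^2}$. Thus Proposition \ref{index} applies to $H$ and to its conjugates, and we put
\[
\varphi(H)=\dim U(H)+\codim W(H)\le10\eta n\,.
\]
Conjugate subgroups have the same value of $\varphi$. If $P\subset H$ are two such groups, then $U(H)\subset U(P)$ and $W(P)\subset W(H)$.

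\smallskip
\noindent
{\bf CLAIM.} Every block of $T$ of length $\mu^h\ell$ has a subproduct in $B_{2j+6}$.

\smallskip
Suppose that this has been shown. The tuple $T$ contains at least $N^{\theta\eta/4-o(1)}$ disjoint blocks of this length, whereas \eqref{ball} gives
\[
|B_{2j+6}|\le q^{4jn+12n}\le N^{8\cdot10^4\eta^2/\theta+o(1)}=N^{2\theta\eta/25+o(1)}.
\]
So some element of $B_{2j+6}$ is a subproduct of more than $\e(G)$ disjoint blocks, a contradiction to Lemma \ref{basic}.3.

\smallskip
\noindent
{\it Proof of the Claim.} Cut the given block into $\mu$ blocks of equal length, called its children, and repeat this until blocks of length $\ell$ are reached. Suppose that every block which has been cut has a child on whose group $\varphi$ is larger by more than $j$. Following such children for $h$ steps, we would reach a value $\varphi>hj=10\eta n$, which is impossible. Hence there is a block $T^*$, with group $H$, such that the group $P$ of each of its $\mu$ children satisfies $\varphi(P)\le\varphi(H)+j$.

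Put $U=U(H)$ and $W=W(H)$. The children of $T^*$ form $s\ge N^{102\eta^2-o(1)}$ disjoint batches, and by Proposition \ref{index}.1,
\[
\big(H:H\cap G(U,W)\big)\le q^{50\eta^2n^2}\le N^{101\eta^2}\le s\,.
\]
By Proposition \ref{coset}, the subproducts of the $i$th batch include a coset $w_iP_i$, where $w_i\in H$, $P_i\subset H$, and $\varphi(P_i)\le\varphi(H)+j$. Lemma \ref{basic}.1 provides $a\le b$ in $[1,s]$ such that $w=w_a\cdots w_b\in G(U,W)$. All elements of $wP_b$ are subproducts of $T^*$. Finally, Lemma \ref{witt} and Proposition \ref{index}.2 give
\[
w\in G(U,W)\subset B_{2j}\,G\big(U(P_b),W(P_b)\big)\subset B_{2j+6}\,P_b\,.
\]
Thus $wP_b$ meets $B_{2j+6}$.
\end{proof}

\begin{proposition}\label{semisimple}
Some $\theta'\in(0,\theta)$ is admissible for the class of semisimple groups.
\end{proposition}

\begin{proof}
Otherwise, for every $\nu>1/\theta$ there is a semisimple group $G_\nu$ with
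\[
\e(G_\nu)^{\nu}\,|G_\nu|^{\theta-1/\nu}<\Do(G_\nu)\le|G_\nu|\,.
\]
Then $2^\nu\le\e(G_\nu)^\nu\le|G_\nu|$, so these groups form a critical family.

If the largest simple factor has order $N^{o(1)}$, then the factors can be distributed among three direct factors of order $N^{1/3+o(1)}$, a contradiction to Proposition \ref{three}. So, after passing to a subfamily, Lemma \ref{inherit}.2 gives a critical family of simple groups. We denote them again by $G$. A simple group of Lie type of bounded rank satisfies $\e(G)\ge|G|^c$ for a fixed $c>0$, because its order is bounded by a fixed power of the order of a cyclic subgroup of a torus. By the classification of finite simple groups, a further subfamily falls under one of two cases.

\smallskip
\noindent
CASE 1. $G=A_n$ and $n\to\infty$.

The subgroup $A_{\lfloor n/3\rfloor}\times A_{\lfloor n/3\rfloor}\times A_{\lfloor n/3\rfloor}$ has index $\exp(O(n))=N^{o(1)}$. By Lemma \ref{inherit}.1, these subgroups form a critical family, a contradiction to Proposition \ref{three}.

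\smallskip
\noindent
CASE 2. $G$ is a linear, unitary, symplectic, or orthogonal simple group whose natural module has dimension $n\to\infty$.

Then $G$ is a section of the corresponding general linear group or full isometry group $\widetilde G\subset\GL_n(q)$. We have $|\widetilde G|=N^{1+o(1)}$, $\e(\widetilde G)\le q^n=N^{o(1)}$, and $\Do(\widetilde G)\ge\Do(G)$, so the groups $\widetilde G$ form a critical family. If $\widetilde G=\Sp_n(q)$ with $q$ even, we replace it by its subgroup $\mathrm O^+_n(q)$, of index at most $q^n$, using Lemma \ref{inherit}.1. This contradicts Proposition \ref{classical}.
\end{proof}

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $C$ such that every finite group $G$ satisfies
\[
\Do(G)\le \e(G)^C|G|^{\eps}\qquad\text{and}\qquad \mathsf D(G)\le \e(G)^C|G|^{\eps}.
\]
\end{theorem}

\begin{proof}
We first derive a contradiction from the assumption $\theta>0$. By Propositions \ref{semisimple} and \ref{solvable}, there are $\theta'\in(0,\theta)$ and $C_0$ such that $\Do(X)\le\e(X)^{C_0}|X|^{\theta'}$ whenever $X$ is semisimple or solvable.

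Let $G=G_0$ be any group. Given $G_i$, let $R_i$ be its solvable radical. The socle of $G_i/R_i$ is a product of $m_i\ge 0$ non-abelian simple groups, and we let $G_{i+1}\subset S_{m_i}$ be the group which $G_i$ induces on these factors by conjugation. The kernel of $G_i\to G_{i+1}$ has a normal series with three factors: $R_i$, the socle, and a subgroup of the product of the outer automorphism groups of the simple factors. The last one is solvable by the Schreier conjecture, a consequence of the classification. Hence Lemma \ref{basic}.2 gives
\begin{equation}\label{step}
\Do(G_i)\le\e(G_i)^{3C_0}\big(|G_i|/|G_{i+1}|\big)^{\theta'}\,\Do(G_{i+1})\,.
\end{equation}
The order of a non-abelian simple group is divisible by $4$. Thus $m:=m_0\le\log|G|$, and $4^{m_{i+1}}$ divides $m_i!$, which implies $m_{i+1}\le m_i/2$. So only $O(\log(m+2))$ of the groups $G_i$ are nontrivial. For $i\ge1$ they embed in $S_m$, and Landau's theorem on the orders of permutations gives $\e(G_i)\le\exp\big(O(\sqrt{m\log(m+2)})\big)$. Multiplying the inequalities \eqref{step}, we obtain
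\[
\Do(G)\le\e(G)^{3C_0}\,|G|^{\theta'}\exp\big(O(C_0(\log|G|)^{2/3})\big)\,.
\]
Therefore $(\theta+\theta')/2<\theta$ is admissible for the class of all groups, a contradiction. Thus $\theta=0$, which is the assertion for $\Do(G)$.

Applying it to $G\times G$, with $\eps/2$ in place of $\eps$, and using $\e(G\times G)\le\e(G)^2$, we obtain the assertion for $\mathsf D(G)$ from Proposition \ref{square}.
\end{proof}

\begin{corollary}\label{cor}~
\begin{enumerate}
\item For every $\alpha>0$ there is a $\beta>0$ such that every group $G$ with $\mathsf D(G)\ge|G|^{\alpha}$ has a cyclic subgroup of order at least $|G|^{\beta}$.
\item For a family of groups with $|G|\to\infty$, the following statements are equivalent{\rm\,:}
\begin{enumerate}
\item[(a)] $\mathsf D(G)=|G|^{o(1)}$.
\item[(b)] $\mathsf d(G)=|G|^{o(1)}$.
\item[(c)] $\e(G)=|G|^{o(1)}$.
\end{enumerate}
In particular, as $n\to\infty$ we have $\mathsf D(S_n)=(n!)^{o(1)}$ and, uniformly in $q$, $\mathsf D(\GL_n(q))=q^{o(n^2)}$. A family of non-abelian simple groups satisfies {\rm (a)} if and only if the alternating degree or Lie rank tends to infinity.
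\item If $|G|=p^a>1$ for a prime $p$, then $\e(G)\le\mathsf D(G)\le4a^2\e(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Apply Theorem \ref{main} with $\eps=\alpha/2$, and take $\beta=\alpha/(2C)$.

2. The equivalence follows from \eqref{chain} and Theorem \ref{main}. For the examples, use Landau's theorem, the bound $\e(\GL_n(q))\le q^n$, and the remark on groups of bounded rank in the proof of Proposition \ref{semisimple}.

3. Combine \eqref{chain} with Propositions \ref{square} and \ref{solvable}.1.
\end{proof}

\begin{remark}~

1. By \cite[Proposition 5.6]{Oh20} and Theorem \ref{main}, if $|G|\ge3$, then a product of $k$ atoms of $\mathcal B(G)$ has no factorization into more than $\frac k2\,\e(G)^C|G|^{\eps}$ atoms.

\smallskip
2. Give the elements of a generating set of $G$ arbitrary positive weights, and let $g=g_1\cdots g_s$ be a word of least total weight representing $g$. Then $g^{-1}\bdot g_1\bdot\ldots\bdot g_s$ is an atom, since a proper product-one subsequence containing $g^{-1}$ would give a lighter word. For equal weights this is the observation of \cite{An}. Hence $s<\e(G)^C|G|^{\eps}$, whatever the weights are.

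\smallskip
3. Theorem \ref{main} decides when $\mathsf D(G)$ is polynomially large in $|G|$, but it does not determine its exact order of growth. We do not know whether $\mathsf D(G)\le\e(G)|G|^{o(1)}$ holds for all groups. For $S_n$ a wide gap remains between Corollary \ref{cor} and the lower bound $\e(S_n)=\exp\big((1+o(1))\sqrt{n\log n}\big)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} R. Andr\'as, \emph{The directed Cayley diameter and the Davenport constant}, arXiv preprint.

\bibitem{As84} M. Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

\bibitem{BS92} L. Babai and M. Szegedy, \emph{Local expansion of symmetrical graphs}, Combin. Probab. Comput. \textbf{1} (1992), 1--11.

\bibitem{BT16} E. Breuillard and M. Tointon, \emph{Nilprogressions and groups with moderate growth}, Adv. Math. \textbf{289} (2016), 1008--1055.

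\bibitem{CDS18} K. Cziszter, M. Domokos, and I. Sz\"oll\H osi, \emph{The Noether numbers and the Davenport constants of the groups of order less than $32$}, J. Algebra \textbf{510} (2018), 513--541.

\bibitem{Di04} V. Dimitrov, \emph{On the strong Davenport constant of nonabelian finite $p$-groups}, Math. Balkanica \textbf{18} (2004), 131--140.

\bibitem{EK69} P. van Emde Boas and D. Kruyswijk, \emph{A combinatorial problem on finite abelian groups III}, Report ZW-1969-008, Math. Centre, Amsterdam, 1969.

\bibitem{EKL} S. Evra, G. Kindler, and N. Lifshitz, \emph{Polynomial Bogolyubov for special linear groups via tensor rank}, arXiv preprint, 2024.

\bibitem{GG13} A. Geroldinger and D.J. Grynkiewicz, \emph{The large Davenport constant I: Groups with a cyclic, index $2$ subgroup}, J. Pure Appl. Algebra \textbf{217} (2013), 863--885.

\bibitem{Gr13} D.J. Grynkiewicz, \emph{The large Davenport constant II: General upper bounds}, J. Pure Appl. Algebra \textbf{217} (2013), 2221--2246.

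\bibitem{HMP19} P. Heged\H us, A. Mar\'oti, and L. Pyber, \emph{Finite groups with large Noether number are almost cyclic}, Ann. Inst. Fourier \textbf{69} (2019), 1739--1756.

\bibitem{JP76} W. Jones and B. Parshall, \emph{On the $1$-cohomology of finite groups of Lie type}, Proceedings of the Conference on Finite Groups, Academic Press, 1976, 313--328.

\bibitem{KL90} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Li85} M.W. Liebeck, \emph{On the orders of maximal subgroups of the finite classical groups}, Proc. London Math. Soc. \textbf{50} (1985), 426--446.

\bibitem{Liu26} C. Liu, \emph{Davenport constants with growing binary rank}, arXiv:2610.38447.

\bibitem{MW93} O. Manz and T.R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem{Oh20} J.S. Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences}, J. Commut. Algebra \textbf{12} (2020), 409--433.

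\bibitem{Ol69} J.E. Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Pa77} D.S. Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, 1977.

\bibitem{Po71} H. Pollatsek, \emph{First cohomology groups of some linear groups over fields of characteristic two}, Illinois J. Math. \textbf{15} (1971), 393--417.

\bibitem{Ri76} K.A. Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.

\end{thebibliography}

\end{document}
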